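\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\LCD}{\operatorname{LCD}}
\newcommand{\Candle}{\operatorname{Candle}}
\newcommand{\RRic}{\operatorname{\sqrt{R}ic}}
\newcommand{\braket}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The optimal range of the root-Ricci candle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kloeckner and Kuperberg stated that a bound of class $(\rho,\kappa)$ on
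root-Ricci curvature implies G\"unther's inequality, in its logarithmic
derivative form, up to distance $\pi/(2\sqrt\rho)$. We show that this
statement is false in general, and we prove sharp replacements. For the
candle function itself we give an explicit lower bound at every distance
$r<\pi/\sqrt\rho$, optimal up to a factor that does not depend on the
dimension. It is G\"unther's bound exactly when
$\sqrt\rho\,\sn_\kappa(r/2)\le1$. The logarithmic derivative form holds up
to distance exactly $\pi/\sqrt{4\rho-3\kappa}$ in dimension 3, and up to a
distance asymptotic to $9/(2\sqrt{n(\rho-\kappa)})$ in dimension $n$. It
holds all the way to $\pi/\sqrt\rho$ if square roots of curvatures are
replaced by reciprocals, and no larger exponent has this property.
\end{abstract}

\maketitle

\section{Introduction}

G\"unther's inequality \cite{Gunther} bounds volume from below when the
sectional curvature is bounded from above. An upper bound on Ricci curvature
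is not enough, and Kloeckner and Kuperberg \cite{KK} proposed an intermediate
hypothesis, a bound on the \emph{root-Ricci curvature}. It requires $K\le\rho$
and controls the average of $\sqrt{\rho-K}$. For $\rho=0$, this average had
been introduced by Osserman and Sarnak \cite{OS} to estimate the entropy of
the geodesic flow. The main theorem of \cite{KK} asserts that a root-Ricci
bound gives G\"unther's estimate for the mean curvature of geodesic spheres,
and therefore for their volume element, up to the radius $\pi/(2\sqrt\rho)$.
This is half of the radius allowed by the condition $K\le\rho$.

In this article, we ask what is true on the whole interval
$r<\pi/\sqrt\rho$. The volume element and the mean curvature turn out to
behave very differently. Root-Ricci curvature controls the volume element
well, often beyond the radius given in \cite{KK}. It controls the mean
curvature poorly, and the theorem of \cite{KK} does not hold as stated.

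\subsection{A three-dimensional example}
\label{s:example}

Consider a geodesic in a 3-manifold whose curvature matrix, in a parallel
frame, is $\diag(-4,0)$ until time $T$ and $\diag(-1,-1)$ afterwards. The
square roots of the negated eigenvalues add up to 2 at all times, as in
hyperbolic space, whose spheres have mean curvature $2\coth r>2$.

At time $T$, the sphere centered at the initial point has principal curvatures
$2\coth 2T$ and $1/T$. From then on, each of them obeys $x'=1-x^2$. After a
further time $\tau$ with $\tanh\tau=\frac12$, a principal curvature $x$ has
become $(2x+1)/(x+2)$. So as $T\to\infty$, the mean curvature at time $T+\tau$
converges to
\[\frac54+\frac12=\frac74<2.\]
Proposition~\ref{p:realize} below realizes a smoothing of this example in a
Cartan-Hadamard manifold that satisfies the root-Ricci bound at every point
and in every direction. This contradicts \cite[Thm.~1.1]{KK}. The gap is in
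the last step of the proof there, which uses that solutions of a scalar ODE
cannot cross in the phase plane. That ODE is not autonomous.

\subsection{Root-Ricci and harmonic curvature bounds}

Throughout, $M$ is a Riemannian manifold of dimension $n\ge3$, and
\[m=n-1,\qquad \rho\ge0,\qquad \kappa<\rho,\qquad a=\sqrt{\rho-\kappa}.\]
We read $\pi/\sqrt\rho$ as $\infty$ when $\rho=0$. For a unit tangent vector
$u$, let $R_u=R(\cdot,u,\cdot,u)$, viewed as a symmetric operator on
$u^\perp$. Following \cite{KK}, $M$ is of \emph{$\RRic$ class $(\rho,\kappa)$}
if $K\le\rho$ and
\[\RRic(\rho,u):=\Tr\sqrt{\rho-R_u}\ \ge\ ma\]
for every $u$. We say that $M$ is of \emph{harmonic class $(\rho,\kappa)$} if
$K<\rho$ and
\[\Tr\,(\rho-R_u)^{-1}\le\frac{m}{\rho-\kappa}\]
for every $u$. Both conditions say that a power mean of the eigenvalues of
$\rho-R_u$ is at least $\rho-\kappa$. The exponent is $\frac12$ in the first
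case and $-1$ in the second.

The \emph{candle function} $s(\gamma,r)$ of a unit speed geodesic $\gamma$ is
the volume density at $\gamma(r)$ in polar coordinates centered at
$\gamma(0)$. Its logarithmic derivative in $r$ is the mean curvature of the
geodesic sphere. Let $\sn_\kappa$ be the solution of $y''+\kappa y=0$ with
$y(0)=0$ and $y'(0)=1$, and let $\ct_\kappa=\sn_\kappa'/\sn_\kappa$. In
constant curvature $\kappa$, the candle function is $s_\kappa=\sn_\kappa^m$.
The two forms of G\"unther's inequality are
\begin{align}
s(\gamma,r)&\ge s_\kappa(r),\label{e:candle}\\
(\log s(\gamma,r))'&\ge(\log s_\kappa(r))'.\label{e:lcd}
\end{align}

\subsection{An optimal candle inequality}

If $\rho=0$, let $L=\infty$. If $\rho>0$, let $L$ be the first positive
solution of $\ct_\kappa(L/2)=a$, or equivalently of
$\sqrt\rho\,\sn_\kappa(L/2)=1$. Thus
\[L=\frac{2}{\sqrt\kappa}\arcsin\sqrt{\frac\kappa\rho},\qquad
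L=\frac2{\sqrt\rho},\qquad
L=\frac{2}{\sqrt{-\kappa}}\operatorname{arsinh}\sqrt{\frac{-\kappa}\rho}\]
for $\kappa>0$, $\kappa=0$ and $\kappa<0$ respectively. For
$L<r<\pi/\sqrt\rho$, there is a unique $\ell\in(0,L/2)$ such that
\begin{equation}\label{e:ell}
\ct_\kappa(\ell)-a=\sqrt\rho\,\tan\big(\sqrt\rho\,(r/2-\ell)\big)
\end{equation}
(see Section~\ref{s:model}). Define
\[\sigma(r)=\begin{cases}\sn_\kappa(r)&\text{if } r\le L,\\
2a\,\sn_\kappa(\ell)^2\,e^{a(r-2\ell)}&\text{if } L<r<\pi/\sqrt\rho.
\end{cases}\]

\begin{theorem}\label{th:main}
Let $0<r<\pi/\sqrt\rho$.
\begin{enumerate}
\item If $M$ is of $\RRic$ class $(\rho,\kappa)$, then every geodesic
satisfies
\[s(\gamma,r)\ge\sigma(r)^{n-1}.\]
In particular, \eqref{e:candle} holds when $r\le L$. Equality occurs if and
only if $r\le L$ and $R_{\gamma'}=\kappa I$ on $[0,r]$.
\item More generally, there is a weight $0<w\le1$ on $(0,r)$, depending only
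on $\rho$, $\kappa$ and $r$, such that if $R_{\gamma'}\le\rho I$ on $[0,r]$,
then
\begin{equation}\label{e:weighted}
\log\frac{s(\gamma,r)}{\sigma(r)^{m}}\ge
\int_0^r w(t)\big(\RRic(\rho,\gamma'(t))-ma\big)\,\dd t.
\end{equation}
For $r\le L$, the weight is
$w(t)=2a\sn_\kappa(t)\sn_\kappa(r-t)/\sn_\kappa(r)$.
\item There is a constant $C=C(\rho,\kappa,r)$ such that in every dimension,
some complete manifold of $\RRic$ class $(\rho,\kappa)$ has a geodesic with
\[s(\gamma,r)\le C\,\sigma(r)^{n-1}.\]
If $r>L$, then $\sigma(r)<\sn_\kappa(r)$, so that \eqref{e:candle} fails in
all sufficiently high dimensions.
\end{enumerate}
\end{theorem}

So $L$ is the optimal range of \eqref{e:candle} that is valid in all
dimensions. It exceeds $\pi/(2\sqrt\rho)$ when $\rho>0$ and $\kappa\ge-2\rho$,
and it tends to G\"unther's full range $\pi/\sqrt\rho$ as $\kappa\to\rho$.
When $\kappa\le-3\rho<0$, it is smaller than $\pi/(2\sqrt\rho)$, so even the
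integrated form of the statement in \cite{KK} needs correction there.

In dimension 3, we can find the exact range.

\begin{theorem}\label{th:three}
Let $0<r<\pi/\sqrt\rho$, and let
$h(t)=\sn_\kappa(r)/(2\sn_\kappa(t)\sn_\kappa(r-t))$. Then \eqref{e:candle}
holds at distance $r$ in all 3-manifolds of $\RRic$ class $(\rho,\kappa)$ if
and only if
\[Q(f):=\int_0^r\big(f'^2+4(h^2-a^2)f^2\big)\frac{\dd t}{h}\ge0\]
for every Lipschitz function $f$ with $f(0)=f(r)=0$. This condition is
necessary in every dimension $n\ge3$. When $\kappa=0$, it reads
$r\sqrt\rho\le c_3$, for a constant $2.60<c_3<2.65$.
\end{theorem}

\subsection{The logarithmic derivative}

The next theorem describes how much of \eqref{e:lcd} follows from a root-Ricci
bound.

\begin{theorem}\label{th:lcd}
Consider the $n$-manifolds of $\RRic$ class $(\rho,\kappa)$.
\begin{enumerate}
\item All of them satisfy \eqref{e:lcd} when
\[r^2\Big(\kappa+\frac{(n-1)^2}{n-2}(\rho-\kappa)\Big)\le\pi^2.\]
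\item Inequality \eqref{e:lcd} fails in one of them if
$\pi/\sqrt{4\rho-3\kappa}<r<\pi/\sqrt\rho$, and also if
$r=\pi/\sqrt{4\rho-3\kappa}$ and $n\ge4$. Hence for $n=3$ the exact range is
$r\le\pi/\sqrt{4\rho-3\kappa}$.
\item If $r_n$ is the largest distance up to which all of them satisfy
\eqref{e:lcd}, then
\[r_n\sim\frac{9}{2\sqrt{n(\rho-\kappa)}}\qquad\text{as }n\to\infty.\]
\item For fixed $0<r<\pi/\sqrt\rho$, the infimum over all of their geodesics is
\[\inf\,(\log s(\gamma,r))'=m\ct_\rho(r)+2\sqrt{m(\rho-\kappa)}+O(1)
\qquad\text{as }n\to\infty.\]
\end{enumerate}
\end{theorem}

Thus \cite[Thm.~1.1]{KK} is true when $n=3$ and $\kappa\ge0$, and its range
can then be extended if $\kappa>0$. It is false when $\kappa<0$ and $n\ge3$,
when $\kappa=0$ and $n\ge4$, and when $0<\kappa<\rho$ and $n$ is large.
Changing the mean repairs the statement and doubles its range.

\begin{theorem}\label{th:harmonic}
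If $M$ is of harmonic class $(\rho,\kappa)$, then \eqref{e:lcd} holds whenever
$r\sqrt\rho\le\pi$. For every $n\ge3$ and all $\rho$ and $\kappa$, this range
cannot be enlarged, and the statement becomes false if the exponent $-1$ of
the power mean is replaced by any $p>-1$.
\end{theorem}

The counterexamples in all four theorems can be taken to be complete metrics
on $\R^n$. For a fixed $n\ge4$ we do not have closed formulas for the exact
ranges of \eqref{e:candle} and \eqref{e:lcd} in the $\RRic$ class, although
Proposition~\ref{p:diagonal} characterizes both of them variationally.

Besides \cite{KK}, the closest earlier results that we know are the
asymptotic, averaged estimates of Osserman and Sarnak \cite{OS} and of
Ballmann and Wojtkowski \cite{BW}, which we recover in
Section~\ref{s:growth}. Kwong \cite{Kwong} proved G\"unther-type theorems of a
different kind, in which curvature is integrated against weights that involve
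the Jacobi fields of $M$.

Section~\ref{s:relations} compares the curvature conditions,
Section~\ref{s:applications} gives applications, and Section~\ref{s:proofs}
contains the proofs of the four theorems.

\section{Relations between conditions}
\label{s:relations}

\subsection{Curvature and volume comparisons}

As in \cite{KK}, write $\Candle(\kappa,r_0)$ or $\LCD(\kappa,r_0)$ if
\eqref{e:candle} or \eqref{e:lcd}, respectively, holds along all geodesics up
to distance $r_0$. The second condition implies the first by integration. Our
results and the power mean inequality give the diagram
\[\begin{array}{ccccc}
K\le\kappa&\Longrightarrow&\text{harmonic class }(\rho,\kappa)
&\Longrightarrow&\LCD(\kappa,\pi/\sqrt\rho)\\[2pt]
&&\Downarrow&&\Downarrow\\[2pt]
&&\RRic\text{ class }(\rho,\kappa)&\Longrightarrow&\Candle(\kappa,L).
\end{array}\]

\subsection{Curvature bounds}

The left vertical arrow can be reversed at the cost of increasing $\rho$. The
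proof follows C\^{\i}rtoaje's method for Jensen-type inequalities
\cite{Cirtoaje}, and we claim no novelty for the scalar inequality
\eqref{e:scalar}.

\begin{proposition}\label{p:convert}
A manifold of $\RRic$ class $(\rho,\kappa)$ is of harmonic class
$(\rho',\kappa)$, where
\[\rho'=\kappa+\frac{m^2}{m-1}(\rho-\kappa).\]
\end{proposition}

\begin{proof}
Let $q=m-1$ and $c=q+1+1/q\ge3$, so that $\rho'=\rho+ca^2$. Write the
eigenvalues of $\sqrt{\rho-R_u}$ as $a(1+x_i)$, with $x_i\ge-1$ and
$\sum x_i\ge0$. We must show that
\begin{equation}\label{e:scalar}
\sum_{i=1}^m\frac1{c+(1+x_i)^2}\le\frac m{c+1}.
\end{equation}
By monotonicity we can assume that $\sum x_i=0$. The claim is then
$\sum F(x_i)\ge0$, where
\[F(x)=(c+1)^2\Big(\frac1{c+1}-\frac1{c+(1+x)^2}\Big)-2x
=\frac{x^2(c-3-2x)}{c+(1+x)^2}.\]
We have $F(0)=0$, and $F$ is convex on $[-1,0]$ because $c\ge3$. Expanding the
numerator gives
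\begin{equation}\label{e:square}
F(qx)+qF(-x)=\frac{q(q+1)^3x^2(x-1+1/q)^2}{(c+(1+qx)^2)(c+(1-x)^2)}\ge0.
\end{equation}
Unless all $x_i$ vanish, denote the positive ones by $qe_1,\dots,qe_j$. There
are at most $q$ others. They lie in $[-1,0]$ and their sum is $-q\sum e_i$.
After padding them with zeros, Jensen's inequality shows that they contribute
at least $qF(-\sum e_i)$. This is at least $q\sum F(-e_i)$, by convexity and
$F(0)=0$. Now sum \eqref{e:square} over $x=e_1,\dots,e_j$.
\end{proof}

\section{Applications}
\label{s:applications}

\subsection{Growth of balls}
\label{s:growth}

Let $B_\kappa(r)$ be a ball in the simply connected $n$-dimensional space of
curvature $\kappa$. If $M$ is complete and of $\RRic$ class $(\rho,\kappa)$,
then Theorem~\ref{th:main} gives
\[\Vol B(x,r)\ge\Vol B_\kappa(r)\]
when $r$ is at most $L$ and at most the injectivity radius at $x$. For a
Cartan-Hadamard manifold of class $(0,\kappa)$, this covers every radius. So
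the lower bound on volume entropy in \cite[\S3.1]{KK} is correct.

Inequality \eqref{e:weighted} shows that a bound on average is enough. Let $M$
be closed with $K\le\rho$ and $K\not\equiv\rho$, let $\mu$ be the Liouville
probability measure, and define $\kappa$ by
\[m\sqrt{\rho-\kappa}=\int\RRic(\rho,u)\,\dd\mu(u).\]
Since $\mu$ is invariant under the geodesic flow, the right side of
\eqref{e:weighted} has mean zero. Therefore
\[\int\log s(\gamma_u,r)\,\dd\mu(u)\ge m\log\sigma(r)
\qquad(0<r<\pi/\sqrt\rho).\]
When $\rho=0$, Jensen's inequality then shows that for every $r$, the mean
volume of the balls of radius $r$ in the universal cover is at least
$\Vol B_\kappa(r)$. If instead we divide by $r$ and let $r\to\infty$, we find
that the mean exponential growth rate of $s$ is at least
$\int\RRic(0,u)\,\dd\mu$. This is the estimate of \cite{OS,BW}.

\subsection{Isoperimetric inequalities}

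Croke's theorem \cite{Croke}, in the form given in \cite{Prince}, concerns a
compact 4-manifold with boundary in which any two points are joined by at most
one geodesic. If $s(\gamma,r)\ge r^3$ along all geodesics, then the boundary
has at least the volume of the boundary of a Euclidean ball with the same
volume. Suppose that all geodesics have length at most $r_0$. By
Theorems~\ref{th:main} and~\ref{th:harmonic}, Croke's conclusion holds in
$\RRic$ class $(4/r_0^2,0)$ and in harmonic class $(\pi^2/r_0^2,0)$. The
hypothesis in \cite[\S3.2]{KK} is the stronger condition of $\RRic$ class
$(\pi^2/(4r_0^2),0)$.

On a Cartan-Hadamard manifold, the inequalities of Yau \cite{Yau} and McKean
\cite{McKean},
\[\Vol(\partial\Omega)\ge m\sqrt{-\kappa}\,\Vol(\Omega),\qquad
\lambda_0\ge-\frac{\kappa m^2}4,\]
follow from $(\log s)'\ge m\sqrt{-\kappa}$. They therefore hold in harmonic
class $(0,\kappa)$. In $\RRic$ class $(0,\kappa)$ this derivation fails, by
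Section~\ref{s:example}, and we do not know whether the inequalities
themselves hold. The theorem of \cite{KK} is also invoked in \cite{KS}; we
have not re-examined that argument.

\section{The proofs}
\label{s:proofs}

We first show that the problem is entirely one about ODEs. We then express
both $(\log s)'$ and $\log s$ as minima of energies that are affine in the
curvature. The first of these energies, the substitution $R=\rho-A^2$, and the
idea of minimizing over $A$ first all come from \cite{KK}. The second energy
is the main new tool.

We use $\braket{A,B}=\Tr(A^TB)$ and $|A|^2=\braket{A,A}$, we identify scalars
with multiples of $I$, and we write $\one=(1,\dots,1)$. In a parallel frame,
$R_{\gamma'(t)}$ is a symmetric $m\times m$ matrix $R(t)$, and $s=\det Y$,
where
\[Y''+RY=0,\qquad Y(0)=0,\qquad Y'(0)=I.\]
Call a continuous function $R$ \emph{admissible} on $[0,r]$ if the index form
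$\int_0^r(|\xi'|^2-\braket{\xi,R\xi})\,\dd t$ is positive definite on vector
fields that vanish at both ends. By Wirtinger's inequality, this is so if
$R\le\rho$ and $r\sqrt\rho<\pi$, or if $R<\rho$ and $r\sqrt\rho\le\pi$.

\subsection{Realizing a curvature matrix}

\begin{proposition}\label{p:realize}
Let $R(t)$, $t\in\R$, be a smooth, bounded family of symmetric $m\times m$
matrices. Then $\R^n$ has a complete metric with a geodesic whose curvature
matrix is $R(t)$, and with the following property. For every unit vector $u$,
there is a $t$ such that for all $j$, the $j$th largest eigenvalue of $R_u$ is
at most the $j$th largest eigenvalue of $R(t)$.
\end{proposition}

\begin{proof}
Choose $N>0$ with $R(t)\ge-N$ for all $t$. Let $g_N$ be the hyperbolic metric
of curvature $-N$ on $\R^m$, in normal coordinates $x$. Let $(e_i)$ be the
orthonormal frame obtained from the coordinate frame at $0$ by radial parallel
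transport. Fix a smooth, compactly supported function $\chi$ that equals 1
near $0$, and set
\[f(t,x)=C|x|^4-\tfrac12\chi(x)\braket{x,R(t)x}.\]
We have $e_i=\partial_i+O(|x|^2)$, and the Christoffel symbols are $O(|x|)$.
So in the frame $(e_i)$, the Hessian in $x$ of the second term is
$-R(t)+O(|x|^2)$ near $0$. It is also bounded, so this estimate holds on all
of $\R^m$, uniformly in $t$. Since $\Hess|x|^2\ge2$, we have
$\Hess|x|^4\ge4|x|^2$. Hence $\Hess f\ge-R(t)$ everywhere if $C$ is large.

The metric $e^{2f}\dd t^2+g_N$ is complete because $f$ is bounded below. Let
$e_0=e^{-f}\partial_t$. The slices $t=\text{const}$ are totally geodesic. By
the Gauss and Codazzi equations, the curvature operator is block diagonal and
equals $-N$ on the span of the $e_i\wedge e_j$ with $i,j\ge1$. On the span of
the $e_0\wedge e_i$, it equals
\[-e^{-f}\Hess e^f=-\Hess f-\dd f\otimes\dd f\le R(t),\]
with derivatives taken in $x$. On the axis $x=0$, both $f$ and $\dd f$ vanish.
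So the axis is a unit speed geodesic, the $e_i$ are parallel along it, and its
curvature matrix is $R(t)$.

Finally, the curvature operator is at most $R(t)\oplus(-N)$, whose $m$ largest
eigenvalues are those of $R(t)$. The operator $R_u$ is the compression of the
curvature operator to $u\wedge u^\perp$, so the last claim follows from the
min-max principle.
\end{proof}

In particular, if every $R(t)$ satisfies one of our power mean conditions,
then so does the manifold. The $\RRic$ condition reads
\begin{equation}\label{e:A}
R=\rho-A^2,\qquad A\ge0,\qquad\Tr A\ge ma.
\end{equation}
The constraints on $A$ are convex. So a piecewise continuous $A$ on $[0,r]$
can be extended by constants and mollified, with an arbitrarily small change
in $Y(r)$ and $Y'(r)$. Thus the infimum of $s(\gamma,r)$ or
$(\log s(\gamma,r))'$ over $n$-manifolds of $\RRic$ class $(\rho,\kappa)$,
complete or not, equals its infimum over continuous $A$ satisfying
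\eqref{e:A}.

\subsection{Two minimum principles}

By a \emph{path} we mean a Lipschitz map $Z$ from $[0,r]$ to the invertible
$m\times m$ matrices.

\begin{proposition}\label{p:first}
Let $R$ be admissible, let $\lambda r^2<\pi^2$, and let
$\phi(t)=\sn_\lambda(t)/\sn_\lambda(r)$. Then
\[(\log s)'(r)-m\ct_\lambda(r)=\min_Z\int_0^r\phi^2
\big(|Z'|^2+\braket{Z,(\lambda-R)Z}\big)\,\dd t,\]
where $Z$ ranges over the paths with $Z(r)=I$.
\end{proposition}

\begin{proof}
By the index lemma, $(\log s)'(r)$ is the minimum of
$\int_0^r(|J'|^2-\braket{J,RJ})\,\dd t$ over matrix fields with $J(0)=0$ and
$J(r)=I$. It is attained at $J=Y(t)Y(r)^{-1}$, for which $J/\phi$ is a path.
Substitute $J=\phi Z$ and use
\begin{equation}\label{e:ground}
|(\phi Z)'|^2-\lambda|\phi Z|^2=\phi^2|Z'|^2+(\phi\phi'|Z|^2)'.\qedhere
\end{equation}
\end{proof}

The same identity and Wirtinger's inequality show that every Lipschitz scalar,
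vector or matrix function $f$ with $f(r)=0$ satisfies
\begin{equation}\label{e:wirtinger}
\int_0^r\phi^2|f'|^2\,\dd t\ge\Big(\frac{\pi^2}{r^2}-\lambda\Big)
\int_0^r\phi^2|f|^2\,\dd t,
\end{equation}
with equality for $f=\sin(\pi t/r)/\phi$.

The second principle uses both ends of the geodesic. Let $\tilde Y$ be the
Jacobi matrix with $\tilde Y(r)=0$ and $\tilde Y'(r)=-I$. For admissible $R$,
the matrices
\[U=Y'Y^{-1},\qquad V=-\tilde Y'\tilde Y^{-1},\qquad
H=\frac{U+V}2,\qquad D=\frac{U-V}2\]
are defined and symmetric on $(0,r)$. The matrix $H$ is invertible, since a
vector in its kernel would give a Jacobi field vanishing at both ends. The
Riccati equations $U'=-R-U^2$ and $V'=R+V^2$ become
\begin{equation}\label{e:riccati}
H'=-HD-DH,\qquad D'=-R-H^2-D^2.
\end{equation}
We compare $R$ with an admissible scalar function $k(t)$, for which we denote
the corresponding scalars by $y$, $\tilde y$, $u_0$, $v_0$, $h$ and $d$. The
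Wronskian of $y$ and $\tilde y$ is constant, so
\begin{equation}\label{e:h}
h=\frac{y(r)}{2y\tilde y}.
\end{equation}
In particular, $1/h$ extends to a $C^1$ function on $[0,r]$ with simple zeros
at the ends.

\begin{proposition}\label{p:second}
If $R$ and $k$ are admissible, then
\begin{equation}\label{e:second}
2\log\frac{s(r)}{y(r)^m}=\min_Z\int_0^r\Big(
\frac{|Z'|^2+\braket{Z,(k-R)Z}}{h}+h\big(|Z|^2+|Z^{-1}|^2-2m\big)\Big)\dd t,
\end{equation}
where $Z$ ranges over the paths with $Z(0)$ and $Z(r)$ orthogonal. The minimum
is attained at a path with $Z(0)=I$, $Z'=(D-d)Z$ and $ZZ^T=hH^{-1}$.
\end{proposition}

The function $s(r)$ is a functional determinant \cite{GY}, and $(2H)^{-1}$ is
the diagonal of the corresponding Green's function. A related variational
formula, with the two Riccati solutions as unknowns, appears in
\cite{Virtanen}.

\begin{proof}
The integral converges because $|Z|^2+|Z^{-1}|^2-2m=|Z-Z^{-T}|^2$ vanishes to
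second order at the ends. Since $U=1/t+O(t)$ near $0$, and likewise for $V$
near $r$ and for $u_0$ and $v_0$, the matrices $H-h$ and $S=D-d$ extend
continuously to $[0,r]$. The Wronskian $\tilde Y^TY'-(\tilde Y')^TY$ is
constant, so $\tilde Y(0)^T=Y(r)$. It follows that $\Tr(U-u_0)$ and
$\Tr(V-v_0)$ both have integral $\log(s(r)/y(r)^m)$, and therefore
\begin{equation}\label{e:trace}
\log\frac{s(r)}{y(r)^m}=\int_0^r\Tr(H-h)\,\dd t.
\end{equation}
Equations \eqref{e:riccati} and their scalar versions give
\[(S/h)'=(k-R+h^2-H^2-S^2)/h.\]
Let $X=ZZ^T$. Then
\begin{align*}
|Z'-SZ|^2&=|Z'|^2-\Tr(SX')+\Tr(S^2X),\\
|HZ-hZ^{-T}|^2&=\Tr(H^2X)-2h\Tr H+h^2|Z^{-1}|^2.
\end{align*}
So the integrand in \eqref{e:second} equals
\[\frac{|Z'-SZ|^2+|HZ-hZ^{-T}|^2}{h}+\Big(\frac{\Tr(SX)}h\Big)'+2\Tr(H-h).\]
The middle term integrates to zero, and \eqref{e:trace} shows that the
integral is at least the left side of \eqref{e:second}.

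For equality, solve $Z'=SZ$ with $Z(0)=I$. Then $X'=SX+XS$. By
\eqref{e:riccati}, $hH^{-1}$ solves the same linear equation, and it tends to
$I$ at both ends. Hence $X=hH^{-1}$, the matrix $Z(r)$ is orthogonal, and both
squares vanish.
\end{proof}

We now minimize over $A$. For $z\in(0,\infty)^m$, let
\[W=\sum_i z_i^{-2},\qquad\eta^2=|z|^2-\frac{m^2}W.\]
The Cauchy-Schwarz and AM-GM inequalities give
\begin{equation}\label{e:eta}
0\le\eta^2\le|z|^2+W-2m=\sum_i(z_i-z_i^{-1})^2.
\end{equation}

\begin{proposition}\label{p:diagonal}
Let $r\sqrt\rho<\pi$, and let $\lambda$, $\phi$, $k$, $y$ and $h$ be as above.
Over the geodesics of all $n$-manifolds of $\RRic$ class $(\rho,\kappa)$,
\begin{align}
\inf\,(\log s)'(r)-m\ct_\lambda(r)&=\inf_z\int_0^r\phi^2
\Big(|z'|^2+\frac{m^2a^2}W-(\rho-\lambda)|z|^2\Big)\dd t,\label{e:diag1}\\
\inf\,2\log\frac{s(r)}{y(r)^m}&=\inf_z\int_0^r\Big(\frac1h
\Big(|z'|^2+\frac{m^2a^2}W-(\rho-k)|z|^2\Big)+h(|z|^2+W-2m)\Big)\dd t.
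\label{e:diag2}
\end{align}
Here $z:[0,r]\to(0,\infty)^m$ is Lipschitz, with $z(r)=\one$ in
\eqref{e:diag1} and $z(0)=z(r)=\one$ in \eqref{e:diag2}.
\end{proposition}

\begin{proof}
Let $z$ be the ordered vector of singular values of a path $Z$. Then $|Z|=|z|$
and $|Z^{-1}|^2=W$. Singular values are 1-Lipschitz for the Hilbert-Schmidt
norm \cite{Mirsky}, so $|z'|\le|Z'|$ almost everywhere. Moreover
$ma\le\Tr A\le|AZ|\,|Z^{-1}|$, so that $\braket{Z,A^2Z}\ge m^2a^2/W$. This
proves $\ge$ in both formulas. Conversely, given $z$, both estimates are
equalities for $Z=\diag(z)$ and $A=maZ^{-2}/W$, and this $A$ satisfies
\eqref{e:A}.
\end{proof}

When $\lambda=\kappa$ or $k=\kappa$, the two terms that follow $|z'|^2$
combine to $-a^2\eta^2$.

\subsection{The comparison model}
\label{s:model}

We construct a continuous function $0<b\le a$ on $[0,r]$ such that the scalar
curvature function $k=\rho-b^2$ satisfies
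\begin{equation}\label{e:model}
b=\min(a,h),\qquad\log\sigma(r)=\log y(r)+\int_0^r(a-b)\,\dd t.
\end{equation}

If $r\le L$, take $b=a$, so that $k=\kappa$. Since $\log\sn_\kappa$ is
concave, \eqref{e:h} gives $h\ge h(r/2)=\ct_\kappa(r/2)\ge a$, and
\eqref{e:model} follows.

Now let $L<r<\pi/\sqrt\rho$. Equation \eqref{e:ell} says that
\[\frac r2=\ell+\frac1{\sqrt\rho}\arctan\frac{\ct_\kappa(\ell)-a}{\sqrt\rho}.\]
The derivative of the right side in $\ell$ is
$2a(a-\ct_\kappa\ell)/(\rho+(\ct_\kappa\ell-a)^2)$. So the right side
decreases from $\pi/(2\sqrt\rho)$ to $L/2$ on $(0,L/2)$, and $\ell$ is well
defined. Let $b=a$ outside of the middle interval $[\ell,r-\ell]$. On that
interval, let
\[b(t)=a\,\frac{\cos^2(\sqrt\rho\,(r/2-\ell))}{\cos^2(\sqrt\rho\,(r/2-t))},
\qquad T(t)=\sqrt\rho\,\tan(\sqrt\rho\,(r/2-t)).\]
Then $b'=-2bT$ and $T'=-\rho-T^2$, so $b+T$ solves the Riccati equation
$x'=-k-x^2$. By \eqref{e:ell}, it agrees with $u_0=\ct_\kappa$ at $t=\ell$.
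Thus $u_0=b+T$ on the middle interval. By symmetry $v_0=b-T$, so that $h=b$
and $d=T$ there.

On $(0,\ell]$ we have $h'=-2dh$ and $d'=-\kappa-h^2-d^2$, with $h(\ell)=a$ and
$d(\ell)>0$. Suppose that $d$ had a last zero $t_1<\ell$. Then on $[t_1,\ell]$
we would have $h\ge a$ and hence $d'<0$, which is absurd. So $d>0$ and
$h\ge a$ on $(0,\ell]$, and by symmetry $h\ge a$ on $[r-\ell,r)$. This proves
the first part of \eqref{e:model}. For the second part, $T$ has integral zero,
so
\[y(r-\ell)=\sn_\kappa(\ell)\exp\int_\ell^{r-\ell}b\,\dd t,\qquad
\tilde y(r-\ell)=\sn_\kappa(\ell).\]
Equation \eqref{e:h} at $t=r-\ell$ gives
$y(r)=2a\sn_\kappa(\ell)^2\exp\int_\ell^{r-\ell}b\,\dd t$, as required.

\subsection{The candle inequality}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $A=\sqrt{\rho-R}$, let $k=\rho-b^2$ be the model above, and let $Z$ be the
minimizer in Proposition~\ref{p:second}. Since $h\ge b$, we can define
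$B=\sqrt{h^2-b^2+A^2}$. The integrand in \eqref{e:second} is then
\[\frac{|Z'|^2}h+\frac{|BZ|^2}h+h|Z^{-1}|^2-2mh\ \ge\
\frac{|Z'|^2}h+2(\Tr B-mh).\]
(This use of the AM-GM inequality is the counterpart of the key step in
\cite{OS}.) By Cauchy-Schwarz, each eigenvalue $x$ of $A$ satisfies
$h\sqrt{h^2-b^2+x^2}\ge h^2-b^2+bx$. Let $w=b/h$, and note that $w=1$ wherever
$b\ne a$. Then
\[\Tr B-mh\ge w(\Tr A-mb)=w(\Tr A-ma)+m(a-b).\]
Together with \eqref{e:model}, this gives
\[\log\frac{s(r)}{\sigma(r)^m}\ge\int_0^rw(\Tr A-ma)\,\dd t
+\frac12\int_0^r\frac{|Z'|^2}h\,\dd t.\]
This proves part (2) and the inequality in part (1).

If equality holds in part (1), then $Z\equiv I$. Hence $D=d$ and $H=h$, and
$R=k$ by \eqref{e:riccati}. Then $\Tr A=mb$, so the curvature hypothesis
forces $b\equiv a$. This means that $r\le L$ and $R=\kappa$. The converse is
clear. If $r>L$, then the inequality is strict even in constant curvature
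$\kappa$, which shows that $\sigma(r)<\sn_\kappa(r)$.

It remains to prove the upper bound in part (3). Constant curvature handles
$r\le L$, so let $r>L$. The idea is to give $m-1$ directions a curvature close
to $k$, and to make up the deficit in $\Tr A$ with one very negatively curved
direction. Let $\delta(t)$ be the distance from $t$ to $\{\ell,r-\ell\}$, and
set
\[\eps=m^{-1/2},\qquad\theta=\frac ab-1,\qquad
\beta=\frac{(\delta+\eps)^{-3/2}}h,\qquad\zeta=(1+m\theta+\beta)^{-1/2}.\]
We use $z=(\zeta,1,\dots,1)$ in \eqref{e:diag2}. Then $W=ma/b+\beta$, and
\[\frac{m^2a^2}W=mab-b^2\beta+\frac{b^2\beta^2}W.\]
Since $h=b$ wherever $b\ne a$, the integrand equals
\begin{equation}\label{e:test}
2m(a-b)+\frac{h^2-b^2}h(\beta+\zeta^2-1)+\frac{b^2\beta^2}{hW}
+\frac{\zeta'^2}h.
\end{equation}
By \eqref{e:model}, it suffices to bound the integrals of the last three terms
from above, independently of $m$. In the rest of this proof, $c$ denotes
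various positive constants that depend only on $\rho$, $\kappa$ and $r$.

The function $1-b^2/h^2$ is Lipschitz and vanishes where $\delta$ does, and
$\zeta\le1$. So the second term of \eqref{e:test} is at most $c\delta^{-1/2}$.
The third term has bounded integral, because $W\ge m$ and
$\int\beta^2\,\dd t\le c\eps^{-2}=cm$. For the last term, $1/h$ is bounded and
\[\zeta'^2\le\frac{m^2\theta'^2+\beta'^2}{(1+m\theta+\beta)^3},\qquad
|\beta'|\le c(\delta+\eps)^{-5/2},\qquad
1+\beta\ge\frac{(\delta+\eps)^{-3/2}}c.\]
So $\beta'$ contributes at most $c\delta^{-1/2}$. The derivative $\theta'$ is
bounded, and it vanishes outside of the middle interval. On that interval
$\theta\ge\delta/c$, because $T(\ell)>0$. Treating $\delta\ge\eps$ and
$\delta\le\eps$ separately, we get $1+m\theta+\beta\ge m(\delta+\eps)/c$
there. We apply this bound to two of the three factors in the denominator, and
the bound on $1+\beta$ to the third. Then $\theta'$ also contributes at most
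$c\delta^{-1/2}$. Since $\delta^{-1/2}$ is integrable, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
We use \eqref{e:diag2} with $k=\kappa$. When $m=2$, we can write
$z=|z|(\cos\vartheta,\sin\vartheta)$ and $\eta=|z|\cos2\vartheta$. This
function of $z$ has gradient of length at most 2, and it vanishes at $\one$.
By \eqref{e:eta}, the integral in \eqref{e:diag2} is at least
\[\int_0^r\Big(\frac{\eta'^2/4-a^2\eta^2}h+h\eta^2\Big)\dd t=\frac{Q(\eta)}4.\]
So the condition is sufficient.

For necessity, in any dimension, let $e$ be a unit vector orthogonal to
$\one$, and let $z=\one+\eps fe$. Taylor expansion gives
\begin{equation}\label{e:taylor}
\eta^2=4\eps^2f^2-4\eps^3f^3\sum_ie_i^3+O(\eps^4f^4),
\end{equation}
and $|z|^2+W-2m=4\eps^2f^2+O(\eps^3|f|^3)$. So the integral in
\eqref{e:diag2} is $\eps^2Q(f)+O(\eps^3)$, which is negative for small $\eps$
if $Q(f)<0$.

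When $\kappa=0$, the variable $x=2t/r-1$ gives
\[Q(f)=\int_{-1}^1\Big((1-x^2)f_x^2+\frac{4f^2}{1-x^2}
-\rho r^2(1-x^2)f^2\Big)\dd x.\]
This form is non-negative exactly when $\rho r^2$ is at most some constant
$c_3^2$. The test function $f=1-x^2$ shows that $c_3^2\le7$. The positive
function $F=(1-x^2)e^{-2x^2/5}$ satisfies
\[\frac{-((1-x^2)F_x)_x}{F}+\frac4{1-x^2}
=\frac{34}5(1-x^2)+x^2\Big(\frac65-\frac{16}{25}(1-x^2)\Big)
\ge\frac{34}5(1-x^2).\]
Multiplying by $f^2$ and integrating by parts gives $c_3^2\ge34/5$.
\end{proof}

\subsection{The logarithmic derivative}

Unless stated otherwise, we take $\lambda=\kappa$, and we let
$f_0=\sin(\pi t/r)/\phi$ be the extremal function in \eqref{e:wirtinger}. It
is smooth near $[0,r]$ and non-negative on $[0,r]$.

\begin{proof}[Proof of Theorem~\ref{th:harmonic}]
Let $P=\rho-R>0$. Expanding $|P^{1/2}Z-a^2P^{-1/2}|^2\ge0$ and using
$\Tr P^{-1}\le m/a^2$, we get $\braket{Z,PZ}\ge2a^2\Tr Z-ma^2$. Since
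$\kappa-R=P-a^2$, this says that
\[\braket{Z,(\kappa-R)Z}\ge-a^2|Z-I|^2.\]
By Proposition~\ref{p:first} and \eqref{e:wirtinger}, the minimizer $Z$
satisfies
\[(\log s)'(r)-m\ct_\kappa(r)\ge\Big(\frac{\pi^2}{r^2}-\rho\Big)
\int_0^r\phi^2|Z-I|^2\,\dd t\ge0.\]

For optimality, let $p\ge-1$ and $\kappa r^2<\pi^2$, and take
\[R=\rho-a^2\diag(v_+,v_-,1,\dots,1),\qquad
Z=\diag(1+\eps f_0,1-\eps f_0,1,\dots,1).\]
Here $v_\pm=(1\mp p\eps f_0)^{1/p}$, read as $e^{\mp\eps f_0}$ when $p=0$. The
eigenvalues of $\rho-R$ have $p$-mean exactly $a^2$. For small $\eps$, $R$ is
admissible, and Proposition~\ref{p:realize} applies once $f_0$ is extended
smoothly with compact support. We have
\[v_\pm=1\mp\eps f_0+\tfrac12(1-p)\eps^2f_0^2+O(\eps^3),\]
so the integral in Proposition~\ref{p:first} is
\[\eps^2\Big(2\Big(\frac{\pi^2}{r^2}-\rho\Big)-(1+p)a^2\Big)
\int_0^r\phi^2f_0^2\,\dd t+O(\eps^3).\]
If $p=-1$, the leading coefficient is negative as soon as $r>\pi/\sqrt\rho$.
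If $p>-1$, it is negative for some $r<\pi/\sqrt\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lcd}]
Part (1) follows from Proposition~\ref{p:convert} and
Theorem~\ref{th:harmonic}. By \eqref{e:diag1}, inequality \eqref{e:lcd} holds
throughout the class at a distance $r<\pi/\sqrt\rho$ if and only if
\begin{equation}\label{e:criterion}
a^2\int_0^r\phi^2\eta^2\,\dd t\le E:=\int_0^r\phi^2|z'|^2\,\dd t
\end{equation}
for every positive Lipschitz $z$ with $z(r)=\one$.

\emph{Part (2).} Take $z=\one+\eps f_0e$. By \eqref{e:taylor}, the right side
of \eqref{e:criterion} minus the left side is
\[\eps^2\Big(\frac{\pi^2}{r^2}-(4\rho-3\kappa)\Big)\int_0^r\phi^2f_0^2\,\dd t
+4a^2\eps^3\sum_ie_i^3\int_0^r\phi^2f_0^3\,\dd t+O(\eps^4).\]
If $r>\pi/\sqrt{4\rho-3\kappa}$, then the first term is negative. If
$r=\pi/\sqrt{4\rho-3\kappa}$ and $m\ge3$, then it vanishes, and we can choose
$e$ with $\sum e_i^3<0$.

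\emph{Part (3).} Consider Muckenhoupt's constant \cite{Muckenhoupt}
\[\Gamma(r)=\sup_{0<t<r}\ \int_0^t\phi^2\int_t^r\phi^{-2}.\]
As $r\to0$, the ratio of $\phi$ to $t/r$ tends uniformly to 1, so
\[\Gamma(r)\sim\max_t\frac{t^2}3\Big(1-\frac tr\Big)=\frac{4r^2}{81}.\]
Let $0<\eps<1$ and $0<t_0<r$. Take $z=(\zeta,1,\dots,1)$, where $\zeta=\eps$
on $[0,t_0]$, and where $\zeta'$ is proportional to $\phi^{-2}$ on $[t_0,r]$.
Then $E=(1-\eps)^2/\int_{t_0}^r\phi^{-2}$, while $\eta^2\to m-1$ on $[0,t_0]$
as $\eps\to0$. So \eqref{e:criterion} fails if $(m-1)a^2\Gamma(r)>1$.
Therefore $\limsup a\sqrt m\,r_n\le9/2$.

Conversely, given $z$ and $0<\eps<1$, let $t_0$ be the last time at which
$\min_iz_i\le\eps$, or $t_0=0$ if there is none. After $t_0$, \eqref{e:eta}
gives $\eta^2\le(1+1/\eps)^2|z-\one|^2$. Before $t_0$, we use
\[\eta^2\le|z|^2\le(1+\eps)m+(1+1/\eps)|z-\one|^2.\]
If $t_0>0$, then $(1-\eps)^2\le E\int_{t_0}^r\phi^{-2}$ by Cauchy-Schwarz, so
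that $\int_0^{t_0}\phi^2\le\Gamma(r)E/(1-\eps)^2$. With \eqref{e:wirtinger},
we obtain
\[\int_0^r\phi^2\eta^2\,\dd t\le\Big(\frac{1+\eps}{(1-\eps)^2}\,m\Gamma(r)
+\frac{(1+1/\eps)^2}{\pi^2/r^2-\kappa}\Big)E.\]
Fix $c<9/2$. If $\eps$ is small and then $m$ is large, this proves
\eqref{e:criterion} for all $r\le c/(a\sqrt m)$.

\emph{Part (4).} Now take $\lambda=\rho$ in \eqref{e:diag1}. We must show that
\[\inf_z\int_0^r\phi^2\Big(|z'|^2+\frac{m^2a^2}W\Big)\dd t=2a\sqrt m+O(1).\]
Note that $\phi=1+O(m^{-1/2})$ within distance $O(m^{-1/2})$ of $r$.

For the upper bound, let $\tau=1/(a\sqrt m)$ and $z=(\zeta,1,\dots,1)$, where
$\zeta=\eps$ on $[0,r-\tau]$ and $\zeta$ is affine on $[r-\tau,r]$. The first
interval contributes nothing in the limit $\eps\to0$. Since $W\ge m$, the
second contributes at most
\[(1+O(\tau))\Big(\frac1\tau+ma^2\tau\Big)=2a\sqrt m+O(1).\]

For the lower bound, it suffices to show that $|z'|^2+m^2a^2/W$ has integral
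at least $2a\sqrt m-O(1)$ over the last interval of length $12/(a\sqrt m)$.
Let $x=1-|z-\one|$, so that $x(r)=1$, $|x'|\le|z'|$ and $z_i\ge x$. When
$x>0$, the identity
\[z_i^{-2}=1+2(1-z_i)+(1-z_i)^2\,\frac{1+2z_i}{z_i^2}\]
gives $W\le m'+3/x^2$, where $m'=m+2\sqrt m$. If $x\ge m^{-1/2}$ on the whole
interval, then $W\le6m$ there, and the integral is at least $2a\sqrt m$.
Otherwise $x$ rises from $m^{-1/2}$ to 1 within the interval. By the AM-GM
inequality, the integral is then at least
\[2ma\int_{m^{-1/2}}^1\frac{x\,\dd x}{\sqrt{m'x^2+3}}
\ge\frac{2ma(\sqrt m-\sqrt6)}{m'}=2a\sqrt m-O(1).\qedhere\]
\end{proof}

\end{document}
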